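\documentclass[10pt]{amsart}

\usepackage[colorlinks]{hyperref}
\usepackage{enumerate}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Tingley's problem and distances to maximal faces]{A short solution to Tingley's problem for von Neumann algebras through distances to maximal faces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract} We give a short proof, based on an estimate for the distance to a maximal face of the unit ball, of the theorem of Fern\'andez-Polo and Peralta that a surjective isometry between the unit spheres of two von Neumann algebras extends uniquely to a surjective real linear isometry.
\end{abstract}

\maketitle
\thispagestyle{empty}

\section{Introduction}

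Let $S(X)$ and $\mathcal{B}_X$ be the unit sphere and the closed unit ball of a Banach space $X$. \emph{Tingley's problem}, which goes back to \cite{Ting1987}, is the question whether a surjective isometry $f:S(X)\to S(Y)$ must be the restriction of a real linear isometry of $X$ onto $Y$. The affirmative answers that bear most directly on this note cover the following situations:
\begin{enumerate}[$\checkmark$]
\item $X$ and $Y$ are finite von Neumann algebras (R. Tanaka \cite{Tan2017});
\item $X$ and $Y$ are arbitrary von Neumann algebras (F.J. Fern\'andez-Polo and A.M. Peralta \cite{FerPe18});
\item $X$ is a unital C$^*$-algebra or a real von Neumann algebra, and $Y$ is arbitrary (M. Mori and N. Ozawa \cite{MoriOza2020});
\item $X$ and $Y$ are arbitrary (a recent preprint of OpenAI \cite{OpenAI2026}).
\end{enumerate}

Our purpose is to give a simpler proof of the main result of \cite{FerPe18} in its complete form (see Theorem \ref{t main}). It says that a surjective isometry $f:S(M)\to S(N)$ between the unit spheres of two von Neumann algebras has a unique real linear extension, given by $x\mapsto f(1)\left(pJ(x)+(1-p)J(x)^*\right)$ for a Jordan $^*$-isomorphism $J:M\to N$ and a central projection $p\in N$.\smallskip

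The original proof combines the Akemann--Pedersen description of faces \cite{AkPed92}, an ultraproduct argument, Mankiewicz's theorem \cite{Mank1972}, the Hatori--Moln\'ar theorem on isometries of unitary groups \cite{HatMol2014} and the Olsen--Pedersen theory of convex combinations of unitaries \cite{OlsPed1986}, and it separates cases according to the type of the algebra. The two later theorems are more general, and each needs substantial work of its own. Mori and Ozawa first strengthen Mankiewicz's theorem, and then approximate maximal faces by copies of unit balls in order to show that $f$ is affine on them. The proof in \cite{OpenAI2026} attains an extremal defect in an ultrapower, aligns two chords by Darbo's fixed point theorem, excludes the resulting configuration by convexity estimates, and ends with the Mazur--Ulam theorem.\smallskip

None of these results is needed here. Apart from the basic theory of pure states and the spectral theorem, we only use the classical facts listed in Theorem \ref{t classical}. The key observation is that, if a maximal face $F_\varphi$ of $\mathcal{B}_M$ is given by the real functional $\varphi$, then
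$$\dist(x,F_\varphi)^2\leq 2-2\varphi(x)\quad (x\in \mathcal{B}_M),\quad\hbox{with equality when $x$ is unitary}$$
(Proposition \ref{p distance}). Suppose that $f(F_\varphi)=F_\psi$ and that $u$ is unitary. The equality in $M$ and the inequality in $N$ give $\psi(f(u))\leq\varphi(u)$, and the opposite faces give the reverse inequality. So $f$ respects every real linear relation among unitaries, and hence defines a linear isometry $T$ (Theorem \ref{t unitaries}). Finally, $T^{-1}\circ f$ leaves every maximal face invariant, and this forces it to be the identity (Proposition \ref{p identity}). We never have to show beforehand that $f$ is affine on a face, or that it preserves unitaries or partial isometries.\smallskip

We are not aware of an earlier use of this estimate in Tingley's problem, but several of the ideas around it are known. The plan of obtaining a linear candidate from the unitaries and then comparing it with $f$ is that of \cite{Tan2017,FerPe18,Mori2018}. Linearizing $f$ by matching two norming families of functionals is a device of X.N. Fang and J.H. Wang \cite[Lemma 2.1]{FangWang2006}. The closest earlier argument is in \cite[\S 3]{MoriOza2020}, where the identity $\psi(f(u))=\varphi(u)$ is deduced for $B(H)$ from the affinity of $f$ on faces. Kadison's transitivity theorem and the Russo--Dye theorem are also basic tools in that paper. Other debts are recorded where they occur.

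\section{Consequences of a distance estimate for maximal faces}

Throughout, $M$ and $N$ are non-zero von Neumann algebras, and $M_{sa}$ is the self-adjoint part of $M$. Representations are unital and are not assumed to be normal. A \emph{symmetry} is a self-adjoint unitary. We shall quote the following results.

\begin{theorem}\label{t classical} Let $A$ and $B$ be unital C$^*$-algebras.
\begin{enumerate}[$(a)$]
\item {\rm(Kadison transitivity \cite[Theorem 5.4.3]{KadRing})} If $\pi$ is an irreducible representation of $A$ on $H$, and $k$ is a self-adjoint operator on a finite dimensional subspace $K$ of $H$, then $\pi(h)|_K=k$ for some $h\in A_{sa}$;
\item {\rm(Russo--Dye \cite{RusDye1966})} $\mathcal{B}_A$ is the norm closed convex hull of the unitaries of $A$;
\item {\rm(Kadison \cite[Theorems 1 and 7]{Kad51})} The extreme points of $\mathcal{B}_A$ are the partial isometries $v$ with $(1-vv^*)A(1-v^*v)=\{0\}$. Every unital complex linear isometry of $A$ onto $B$ is a Jordan $^*$-isomorphism. $\hfill\Box$
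\end{enumerate}
\end{theorem}

Part $(c)$ will only serve to write the extension in terms of $J$ and $p$.\smallskip

Let $\Omega(M)$ be the set of all real linear functionals on $M$ of the form
\begin{equation}\label{eq functional}
\varphi(x)=\re\langle\pi(x)\xi,\eta\rangle,
\end{equation}
where $\pi$ is an irreducible representation of $M$ and $\xi,\eta$ are unit vectors. For $x\in\mathcal{B}_M$ we have $\|\pi(x)\xi-\eta\|^2\leq 2-2\varphi(x)$, with equality if $x$ is unitary. Therefore
$$F_\varphi:=\{x\in \mathcal{B}_M:\varphi(x)=1\}=\{x\in \mathcal{B}_M:\pi(x)\xi=\eta\},$$
and this is a convex subset of $S(M)$. Changing the sign of $\eta$ shows that $-\varphi\in\Omega(M)$ and $F_{-\varphi}=-F_\varphi$. Each $x\in S(M)$ lies in some $F_\varphi$: take the GNS representation $(\pi,\xi)$ of a pure state with value $1$ at $x^*x$, and put $\eta=\pi(x)\xi$. In particular,
\begin{equation}\label{eq norming}
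\|x\|=\max\{\varphi(x):\varphi\in\Omega(M)\}\qquad(x\in M).
\end{equation}

We can now prove the estimate announced in the introduction.

\begin{proposition}\label{p distance} Let $\varphi$ be as in \eqref{eq functional}. Then $F_\varphi$ is non-empty, and
$$\|\pi(x)\xi-\eta\|^2\leq\dist(x,F_\varphi)^2\leq 2-2\varphi(x)\qquad(x\in\mathcal{B}_M).$$
If $x$ is unitary, the three quantities are equal.
\end{proposition}

\begin{proof} Let $u\in M$ be unitary. Put $\zeta=\pi(u)\xi$, $K=\operatorname{span}\{\zeta,\eta\}$ and $\theta=\arccos\varphi(u)$. There is a unitary $W$ on $K$ with $W\zeta=\eta$ whose eigenvalues lie in $\{e^{i\theta},e^{-i\theta}\}$. If $\dim K=1$, it is the scalar $\langle\eta,\zeta\rangle$. If $\dim K=2$, write $\eta=(\alpha,\beta)$ in an orthonormal basis whose first vector is $\zeta$, and take $W=\left(\begin{smallmatrix}\alpha&-\overline{\beta}\\ \beta&\overline{\alpha}\end{smallmatrix}\right)$, which has determinant $1$ and trace $2\cos\theta$.\smallskip

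Thus $W=e^{ik}$ with $k=k^*$ and $\|k\|\leq\theta$. By Theorem \ref{t classical}$(a)$ there is $h\in M_{sa}$ with $\pi(h)|_K=k$. Truncating $h$ at $\pm\theta$ by functional calculus does not change $\pi(h)|_K$, so we may assume that $\|h\|\leq\theta$. Then $e^{ih}u\in F_\varphi$, and
$$\dist(u,F_\varphi)^2\leq\|e^{ih}-1\|^2\leq|e^{i\theta}-1|^2=2-2\varphi(u).$$
So the continuous convex function $x\mapsto\dist(x,F_\varphi)^2+2\varphi(x)$ is at most $2$ on the unitaries, and hence on $\mathcal{B}_M$ by Theorem \ref{t classical}$(b)$. This is the second inequality.\smallskip

The first one holds because $\pi(x)\xi-\eta=\pi(x-y)\xi$ for every $y\in F_\varphi$. We have already noted that the two outer quantities agree when $x$ is unitary.
\end{proof}

\begin{corollary}\label{c opposite} For every $\varphi\in\Omega(M)$ we have
$$F_\varphi=\{x\in S(M):\dist(x,-F_\varphi)=2\},$$
and $F_\varphi$ is a maximal convex subset of $S(M)$.
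\end{corollary}

\begin{proof} The equality follows from Proposition \ref{p distance} for $-\varphi$, which reads
$$\|\pi(x)\xi+\eta\|^2\leq\dist(x,-F_\varphi)^2\leq2+2\varphi(x).$$
If $C$ is convex and $F_\varphi\subseteq C\subseteq S(M)$, then $\|x+y\|=2$ for all $x\in C$ and $y\in F_\varphi$, and so $C\subseteq F_\varphi$.
\end{proof}

Surjective isometries between unit spheres are known to preserve maximal convex subsets (\cite[Lemma 5.1]{ChenDong2011}, \cite[Lemma 3.5]{Tan2014}) and their opposites \cite[Proposition 2.3]{Mori2018}. The case we need has a quick direct proof.

\begin{proposition}\label{p faces} Let $f:S(M)\to S(N)$ be a surjective isometry. For each $\varphi\in\Omega(M)$ there is $\psi\in\Omega(N)$ with $f(F_\varphi)=F_\psi$. For any such $\psi$ we also have $f(F_{-\varphi})=F_{-\psi}$.
\end{proposition}

\begin{proof} Let $x_1,\ldots,x_n\in F_\varphi$, let $x\in F_\varphi$ be their mean, and choose $\omega\in\Omega(N)$ with $f(x)\in F_\omega$. For every $y\in-F_\omega$,
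$$2=\|f(x)-y\|=\|x-f^{-1}(y)\|\leq\frac1n\sum_{j=1}^n\|x_j-f^{-1}(y)\|=\frac1n\sum_{j=1}^n\|f(x_j)-y\|.$$
Each norm in the last sum must equal $2$, so every $f(x_j)$ lies in $F_\omega$ by Corollary \ref{c opposite}. If $\omega$ is written as in \eqref{eq functional}, the state $\langle\pi(\cdot)\xi,\xi\rangle$ therefore takes the value $1$ at all the products $f(x_j)^*f(x_l)$.\smallskip

By weak$^*$ compactness, the set of states $\rho$ of $N$ such that $\rho(a^*b)=1$ for all $a,b\in f(F_\varphi)$ is non-empty. It is a weak$^*$ closed face of the state space, so it contains a pure state. In the GNS representation $(\pi',\xi')$ of this state we have $\langle\pi'(b)\xi',\pi'(a)\xi'\rangle=1$ for all $a,b\in f(F_\varphi)$, so the vectors $\pi'(a)\xi'$ all equal one unit vector. This says that $f(F_\varphi)\subseteq F_\psi$ for some $\psi\in\Omega(N)$.\smallskip

The same argument for $f^{-1}$ gives $F_\varphi\subseteq f^{-1}(F_\psi)\subseteq F_{\varphi'}$ for some $\varphi'\in\Omega(M)$, and both inclusions are equalities because $F_\varphi$ is maximal. The last assertion holds because, by Corollary \ref{c opposite}, $F_{-\varphi}$ and $F_{-\psi}$ consist of the points of the spheres at distance $2$ from $F_\varphi$ and $F_\psi$, respectively.
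\end{proof}

We show next that an isometry is determined by its action on these faces. The idea of locating a vector by its distances to two opposite faces comes from \cite[\S\S 4 and 5]{MoriOza2020}.

\begin{proposition}\label{p identity} Let $g:S(M)\to S(M)$ be a surjective isometry such that $g(F_\varphi)=F_\varphi$ for every $\varphi\in\Omega(M)$. Then $g$ is the identity.
\end{proposition}

\begin{proof} We claim that
\begin{equation}\label{eq support}
(g(x)-x)\,x^*=0\qquad(x\in S(M)).
\end{equation}
By continuity, polar decomposition and the spectral theorem, it suffices to consider $x=v\sum_{j=1}^n t_jp_j$, where $0<t_j\leq1$, the $p_j$ are mutually orthogonal non-zero projections, and $v^*v=\sum_jp_j$.\smallskip

Fix $j$, an irreducible representation $\pi$ of $M$, and a unit vector $\xi$ in the range of $\pi(p_j)$. Let $\varphi$ be given by \eqref{eq functional} with $\eta=\pi(v)\xi$. The element $x_\pm=x+(\pm1-t_j)vp_j$ lies in $F_{\pm\varphi}$, and hence so does $g(x_\pm)$. Consequently,
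$$\|\pi(g(x))\xi\mp\eta\|\leq\|g(x)-g(x_\pm)\|=\|x-x_\pm\|=1\mp t_j.$$
In a Hilbert space, the closed balls with centres $\eta$, $-\eta$ and radii $1-t_j$, $1+t_j$ meet only at $t_j\eta$. Thus $\pi(g(x))\xi=t_j\eta=\pi(x)\xi$. Since irreducible representations separate points, $(g(x)-x)p_j=0$ for every $j$, and \eqref{eq support} follows.\smallskip

Now \eqref{eq support}, applied to $g^{-1}$ at the point $g(x)$, gives $(g(x)-x)\,g(x)^*=0$. Subtracting the two identities, we get $(g(x)-x)(g(x)-x)^*=0$.
\end{proof}

\section{The linear extension determined by the unitary elements}

The equality case of Proposition \ref{p distance} produces the linear map.

\begin{theorem}\label{t unitaries} Let $f:S(M)\to S(N)$ be a surjective isometry. Then there is a surjective real linear isometry $T:M\to N$ such that $T(F_\varphi)=f(F_\varphi)$ for every $\varphi\in\Omega(M)$.
\end{theorem}

\begin{proof} Call $(\varphi,\psi)\in\Omega(M)\times\Omega(N)$ a \emph{matched pair} if $f(F_\varphi)=F_\psi$. By Proposition \ref{p faces}, applied to $f$ and $f^{-1}$, every element of $\Omega(M)$ and every element of $\Omega(N)$ occurs in a matched pair. For a matched pair and a unitary $u\in M$, Proposition \ref{p distance} gives
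$$2-2\varphi(u)=\dist(u,F_\varphi)^2=\dist(f(u),F_\psi)^2\leq2-2\psi(f(u)).$$
Since $(-\varphi,-\psi)$ is also matched, we conclude that $\psi(f(u))=\varphi(u)$. By \eqref{eq norming},
$$\Big\|\sum_{j=1}^n t_jf(u_j)\Big\|=\Big\|\sum_{j=1}^n t_ju_j\Big\|$$
for all unitaries $u_j\in M$ and real numbers $t_j$. The unitaries span $M$ over $\mathbb{R}$, so $T(\sum_jt_ju_j):=\sum_jt_jf(u_j)$ is a well defined real linear isometry of $M$ into $N$, and $\psi\circ T=\varphi$ for every matched pair.\smallskip

In the same way, $f^{-1}$ yields a map $T':N\to M$ with $\varphi\circ T'=\psi$ for every matched pair. Then $\psi\circ TT'=\psi$ for all $\psi\in\Omega(N)$, so $TT'$ is the identity by \eqref{eq norming}, and $T$ is surjective. Finally, $\psi\circ T=\varphi$ gives $T(F_\varphi)=F_\psi=f(F_\varphi)$.
\end{proof}

Together with Proposition \ref{p identity}, this already shows that $T$ extends $f$. What remains is to describe $T$, and this is a known piece of linear theory (see T. Dang \cite{Dang1992}, and compare \cite{HatMol2014}). To keep the note self-contained, we deduce it from Kadison's theorem. The rotation of $1-vv^*$ in the first step is borrowed from the proof of \cite[Lemma 3.1]{Mori2018}.

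\begin{proposition}\label{p linear} Let $T:M\to N$ be a surjective real linear isometry. Then $T(1)$ is unitary, and there are a central projection $p\in N$ and a Jordan $^*$-isomorphism $J:M\to N$ such that $T(x)=T(1)\left(pJ(x)+(1-p)J(x)^*\right)$ for all $x\in M$.
\end{proposition}

\begin{proof} For a norm-one element $a$, let $\tau(a)$ be the set of all $x$ such that $\|a+tx\|\leq1+O(t^2)$ as $t\to0$ in $\mathbb{R}$. Surjective real linear isometries preserve these sets, as well as the extreme points of the unit balls. If $u\in M$ is unitary, then $\|u+tx\|^2=\|1+t(u^*x+x^*u)\|+O(t^2)$, whence $\tau(u)=iuM_{sa}$. By Theorem \ref{t classical}$(c)$, the extreme points of the unit ball that lie in $\tau(1)$ are exactly the elements $is$ with $s$ a symmetry.\smallskip

Put $v=T(1)$ and $w=T(i1)$. Since $v$ is extreme, $q=1-vv^*$ is a projection, and the unitary $u=1+(i-1)q$ satisfies $uv=v$. As $w$ is an extreme point lying in $\tau(v)$, so is $uw$. Hence $T^{-1}(uw)=is_0$ for a symmetry $s_0$. From $\|s_0-1\|=\|uw-w\|\leq\sqrt2$ we get $s_0=1$, that is, $qw=0$. Since also $qv=0$, both $\|v+tq\|^2$ and $\|w+tq\|^2$ are at most $1+t^2$. Therefore
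$$T^{-1}(q)\in\tau(1)\cap\tau(i1)=iM_{sa}\cap M_{sa}=\{0\},$$
and $vv^*=1$. The same argument for $x\mapsto T(x)^*$ gives $v^*v=1$.\smallskip

The isometry $R=v^*T$ is unital, so $R(i1)=is$ for a symmetry $s\in N$. Applying $R$ to $\tau(\lambda1)$ for $\lambda=1$, $i$ and $(1-i)/\sqrt2$, we obtain
$$R(iM_{sa})=iN_{sa},\qquad R(M_{sa})=sN_{sa},\qquad R((1+i)M_{sa})=(s+i)N_{sa}.$$
In particular, $sN_{sa}\cap iN_{sa}=\{0\}$. For $k\in N_{sa}$, the element $sk-ks=s(k-sks)$ lies in this intersection, so $s$ is central. For $h\in M_{sa}$, we have $R(h)+R(ih)=sk+ik$ for some $k\in N_{sa}$, which forces $R(h)=sk$ and $R(ih)=ik=isR(h)$. It follows that $R(ix)=isR(x)$ for all $x\in M$.\smallskip

With $p=(1+s)/2$, the map $J(x)=pR(x)+(1-p)R(x)^*$ is therefore a unital complex linear isometry of $M$ onto $N$. It is a Jordan $^*$-isomorphism by Theorem \ref{t classical}$(c)$, and $R(x)=pJ(x)+(1-p)J(x)^*$.
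\end{proof}

We arrive at the theorem of Fern\'andez-Polo and Peralta \cite[Theorem 3.3]{FerPe18}.

\begin{theorem}\label{t main} Let $M$ and $N$ be von Neumann algebras, and let $f:S(M)\to S(N)$ be a surjective isometry. Then $f$ extends to a unique surjective real linear isometry $T:M\to N$. Moreover, $f(1)$ is unitary, and there are a central projection $p\in N$ and a Jordan $^*$-isomorphism $J:M\to N$ such that
$$T(x)=f(1)\left(pJ(x)+(1-p)J(x)^*\right)\qquad(x\in M).$$
\end{theorem}

\begin{proof} Let $T$ be given by Theorem \ref{t unitaries}. The surjective isometry $T^{-1}\circ f$ of $S(M)$ maps each $F_\varphi$ onto itself, so it is the identity by Proposition \ref{p identity}. Thus $T|_{S(M)}=f$. The extension is unique because $S(M)$ spans $M$ over $\mathbb{R}$, and its form is given by Proposition \ref{p linear}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AkPed92} C.A. Akemann, G.K. Pedersen, Facial structure in operator algebra theory, \emph{Proc. London Math. Soc.} (3) \textbf{64} (1992), 418--448.

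\bibitem{ChenDong2011} L. Cheng, Y. Dong, On a generalized Mazur--Ulam question: extension of isometries between unit spheres of Banach spaces, \emph{J. Math. Anal. Appl.} \textbf{377} (2011), 464--470.

\bibitem{Dang1992} T. Dang, Real isometries between JB$^*$-triples, \emph{Proc. Amer. Math. Soc.} \textbf{114} (1992), 971--980.

\bibitem{FangWang2006} X.N. Fang, J.H. Wang, On extension of isometries between the unit spheres of normed space $E$ and $C(\Omega)$, \emph{Acta Math. Sin. (Engl. Ser.)} \textbf{22} (2006), 1819--1824.

\bibitem{FerPe18} F.J. Fern\'andez-Polo, A.M. Peralta, On the extension of isometries between the unit spheres of von Neumann algebras, \emph{J. Math. Anal. Appl.} \textbf{466} (2018), 127--143. arXiv:1709.08529.

\bibitem{HatMol2014} O. Hatori, L. Moln\'ar, Isometries of the unitary groups and Thompson isometries of the spaces of invertible positive elements in C$^*$-algebras, \emph{J. Math. Anal. Appl.} \textbf{409} (2014), 158--167.

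\bibitem{Kad51} R.V. Kadison, Isometries of operator algebras, \emph{Ann. of Math.} \textbf{54} (1951), 325--338.

\bibitem{KadRing} R.V. Kadison, J.R. Ringrose, \emph{Fundamentals of the Theory of Operator Algebras, Vol. I}, Academic Press, New York, 1983.

\bibitem{Mank1972} P. Mankiewicz, On extension of isometries in normed linear spaces, \emph{Bull. Acad. Polon. Sci. S\'er. Sci. Math. Astronom. Phys.} \textbf{20} (1972), 367--371.

\bibitem{Mori2018} M. Mori, Tingley's problem through the facial structure of operator algebras, \emph{J. Math. Anal. Appl.} \textbf{466} (2018), 1281--1298. arXiv:1712.09192.

\bibitem{MoriOza2020} M. Mori, N. Ozawa, Mankiewicz's theorem and the Mazur--Ulam property for C$^*$-algebras, \emph{Studia Math.} \textbf{250} (2020), 265--281. arXiv:1804.10674.

\bibitem{OlsPed1986} C.L. Olsen, G.K. Pedersen, Convex combinations of unitary operators in von Neumann algebras, \emph{J. Funct. Anal.} \textbf{66} (1986), 365--380.

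\bibitem{OpenAI2026} OpenAI, A positive solution to Tingley's problem, preprint, September 23, 2026, \url{https://github.com/openai/math}.

\bibitem{RusDye1966} B. Russo, H.A. Dye, A note on unitary operators in C$^*$-algebras, \emph{Duke Math. J.} \textbf{33} (1966), 413--416.

\bibitem{Tan2014} R. Tanaka, A further property of spherical isometries, \emph{Bull. Aust. Math. Soc.} \textbf{90} (2014), 304--310.

\bibitem{Tan2017} R. Tanaka, Tingley's problem on finite von Neumann algebras, \emph{J. Math. Anal. Appl.} \textbf{451} (2017), 319--326.

\bibitem{Ting1987} D. Tingley, Isometries of the unit sphere, \emph{Geom. Dedicata} \textbf{22} (1987), 371--378.

\end{thebibliography}

\end{document}
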